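# A short proof of Fløystad's criterion for Cohen–Macaulay cell complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fløystad proved that a finite regular cell complex with the intersection property is Cohen–Macaulay if and only if it satisfies Hochster's vertex-deletion criterion, or equivalently, only its top enriched cohomology module is nonzero. We give a self-contained proof of about a page, based on one short exact sequence. The argument also determines exactly which regular cell complexes satisfy the theorem together with all their subcomplexes. It gives short proofs of Fløystad's generalization of Balinski's theorem and of the topological invariance of the 2-Cohen–Macaulay property.

## 1. Introduction

### Definitions and statement

A *cell complex* $\Gamma$ will mean a finite regular cell complex: a finite family of subsets, called *cells*, of a Hausdorff space $X$, with the following properties. The empty set is a cell of dimension $-1$, and every other cell is homeomorphic to a closed ball. The interiors of these balls partition $X$, and the boundary of each is a union of cells. It follows that a cell containing an interior point of a cell $\sigma$ contains all of $\sigma$.

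The *faces* of a cell are the cells contained in it. The complex has the *intersection property* if any two cells intersect in a cell. Let $V$ be the vertex set. For $R\subseteq V$, let $\Gamma_{-R}$ be the subcomplex of cells with no vertex in $R$.

Homology is taken over a fixed field $k$, with $\tilde H_{-1}(\emptyset)=k$. The augmented cellular chain complex of $\Gamma$ has the cells as a basis, and we write its differential as $\tau\mapsto\sum_\rho\epsilon(\rho,\tau)\rho$.

Let $S=k[z_v:v\in V]$, graded by $\mathbb N^V$, and let $m_\tau$ be the product of the variables indexed by the vertices of $\tau$. The *enriched chain complex* $\mathcal E$ is the free $S$-module on the cells. The generator $\tau$ has homological degree $\dim\tau$ and multidegree $\deg m_\tau$, and the differential is
$$\tau\longmapsto\sum_\rho\epsilon(\rho,\tau)\,\frac{m_\tau}{m_\rho}\,\rho .$$
The *enriched cohomology modules* $\mathbf H^p(\Gamma)$ are the cohomology modules of $\mathcal E^\vee=\operatorname{Hom}_S(\mathcal E,S(-\mathbf 1))$, where $\mathbf 1=(1,\dots,1)$.

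**Theorem 1.** *Let $\Gamma$ be a cell complex with the intersection property, and let $t$ be an integer. The following are equivalent.*

1. *$\tilde H_p(X)=0$ and $H_p(X,X\setminus x)=0$ for all $p<t$ and all $x\in X$.*
2. *$\tilde H_p(\Gamma_{-R})=0$ whenever $R\subseteq V$ and $p+|R|<t$.*
3. *$\mathbf H^p(\Gamma)=0$ for all $p<t$.*

For $t=\dim\Gamma$, condition (1) says that $X$ is a *Cohen–Macaulay* (CM) space. By Munkres [7], this is the same as saying that the barycentric subdivision of $\Gamma$ is a CM simplicial complex. The case $t=\dim\Gamma$ is therefore Fløystad's main theorem in both of its forms [2, Theorem 2.1 and Corollary 2.2].

### Previous work

For simplicial complexes, criterion (2) is due to Hochster [4], and formulation (3) is due to Fløystad [3].

The only proof of the full theorem that I know in the literature is Fløystad's. It passes to the barycentric subdivision and deletes elements of the face poset one at a time. It uses two lemmas on Gorenstein\* posets and three propositions [2, 3.1–3.5]. One of these is a 2-CM analogue, which is proved first by nested inductions, the Künneth formula and a diagram chase. The equivalence of (2) and (3) then comes from codimension estimates for Ext modules. Newman and Rabinovich [8, Theorem 5.6] give another proof of the vanishing in (2) for boundaries of convex polytopes.

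The closest later work is by Okazaki and Yanagawa [9, Propositions 3.2 and 3.3]. In studying cellular resolutions, they compute the graded pieces of a dualized cellular complex and the local homology of a regular cell complex. These computations are Steps 2 and 3 below, where they are proved in full. Combined with Step 4 they give (1)⇔(3). They do not treat the deletion criterion (2), which on that route would still need the Ext argument.

### What is new

The main contribution is the proof in Section 2. It places all three conditions in one family of chain complexes, spanned by the cells that contain one set of vertices and avoid another. It needs no subdivision, Gorenstein\* or 2-CM theory, Künneth formula, or theorem of commutative algebra. Its inputs are long exact sequences, homotopy invariance and cellular homology.

The style of induction in Step 1 has precedents in Kalai and Meshulam's treatment of Leray simplicial complexes [5, Proposition 3.1] and in Mayer–Vietoris proofs of topological Helly theorems [6]. The point here is that, when written with quotient complexes in place of links, it works for every cell complex.

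Theorem 2 in Section 3 shows exactly how far the intersection property can be weakened if Theorem 1 is to hold for all subcomplexes. To my knowledge this result is new. Section 4 recovers two further theorems of [2].

## 2. Proof of Theorem 1

For $A,R\subseteq V$, take the augmented chain complex of $\Gamma_{-R}$ and divide by the chain subcomplex spanned by the cells that do not contain $A$. Call the quotient $C(A,R)$ and its homology $H_p(A,R)$. Thus

> $C(A,R)$ has as a basis the cells that contain every vertex of $A$ and no vertex of $R$.

In particular, $H_p(\emptyset,R)=\tilde H_p(\Gamma_{-R})$. We show that each of (1), (2), (3) is equivalent to
$$H_p(A,\emptyset)=0\quad\text{for all }A\subseteq V\text{ and all }p<t.\tag{$*$}$$

**Step 1: (2) is equivalent to $(*)$.** Write $A+v$ for $A\cup\{v\}$. A cell either misses the vertex $v$ or contains it, so there is a short exact sequence of complexes
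$$0\to C(A,R+v)\to C(A,R)\to C(A+v,R)\to0.\tag{E}$$
Conditions $(*)$ and (2) are the cases $R=\emptyset$ and $A=\emptyset$ of the statement
$$H_p(A,R)=0\quad\text{whenever }p+|R|<t.$$
Each of these cases implies the whole statement. Starting from $(*)$, induct on $|R|$ using the exact sequence
$$H_{p+1}(A+v,R)\to H_p(A,R+v)\to H_p(A,R),$$
whose outer terms vanish when $p+|R|+1<t$. Starting from (2), induct on $|A|$ using the exact sequence
$$H_p(A,R)\to H_p(A+v,R)\to H_{p-1}(A,R+v),$$
whose outer terms vanish when $p+|R|<t$.

**Step 2: (3) is equivalent to $(*)$.** Let $\mathbf b\in\mathbb N^V$ and $A=\{v:b_v=0\}$. The dual generator $\tau^*$ of $\mathcal E^\vee$ has multidegree $\mathbf 1-\deg m_\tau$. It has one monomial multiple of degree $\mathbf b$ if $A\subseteq\tau$, and none otherwise. On these multiples, the differential has coefficients $\epsilon(\rho,\tau)$. So the degree $\mathbf b$ part of $\mathcal E^\vee$ is the $k$-dual of $C(A,\emptyset)$, and
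$$\mathbf H^p(\Gamma)_{\mathbf b}\cong H_p(A,\emptyset)^*.$$
Every $A\subseteq V$ arises from some $\mathbf b$, which gives the equivalence.

**Step 3: condition (1) in terms of cells.** For a cell $\sigma$, let $C^\sigma$ be the quotient of the augmented chain complex of $\Gamma$ whose basis is the cells containing $\sigma$. Then $H_p(C^\emptyset)=\tilde H_p(X)$. We claim that
$$H_p(C^\sigma)\cong H_p(X,X\setminus x)\quad\text{for $x$ in the interior of $\sigma$.}$$

The cells containing $\sigma$ are those containing $x$. Hence $H_p(C^\sigma)=H_p(X,Y)$, where $Y$ is the union of the cells missing $x$.

Given a cell $\tau\ni x$, identify it with a round ball, and push each point of $\tau\setminus x$ straight away from $x$ until it reaches $\partial\tau$. Whether $x$ lies in the interior of $\tau$ or on its boundary, this is a strong deformation retraction of $\tau\setminus x$ onto $\partial\tau\setminus x$. Do this for all cells containing $x$, in order of decreasing dimension. At each stage the cell is maximal in the remaining complex, so the deformation extends by the identity. Thus $X\setminus x$ deformation retracts onto $Y$, which proves the claim.

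So (1) says that $H_p(C^\sigma)=0$ for all cells $\sigma$ and all $p<t$.

**Step 4: (1) is equivalent to $(*)$.** It remains to see that the nonzero complexes $C(A,\emptyset)$ are exactly the complexes $C^\sigma$.

If some cell contains $A$, then the intersection $\sigma$ of all such cells is a cell, and $C(A,\emptyset)=C^\sigma$.

Conversely, $C^\sigma=C(V\cap\sigma,\emptyset)$, because *a cell $\tau$ containing all vertices of $\sigma$ contains $\sigma$.* This is clear if $\dim\sigma\le0$. Otherwise $\partial\sigma\subseteq\sigma\cap\tau$ by induction on $\dim\sigma$. The cell $\sigma\cap\tau$ is a ball, so it is not the sphere $\partial\sigma$. It therefore contains an interior point of $\sigma$, and hence all of $\sigma$. ∎

This completes the proof of the main theorem. The rest of the paper gives extensions and applications.

## 3. The exact role of the intersection property

Only Step 4 used the intersection property. In particular, (2) and (3) are equivalent for every cell complex. Some hypothesis is needed for (1). A disc with two vertices, two edges and one 2-cell is CM, but it violates (2) with $t=2$, $R=V$ and $p=-1$.

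Say that $\Gamma$ has the *local intersection property* if any two faces of a common cell intersect in a cell. This allows complexes of polytopes in which two cells meet in several faces, such as the complexes of simplicial and cubical posets. For simplicial posets, Hochster's formulas were extended by Duval [1].

**Theorem 2.** *For a cell complex $\Gamma$, the following are equivalent.*

- *(a) $\Gamma$ has the local intersection property.*
- *(b) For every subcomplex of $\Gamma$ and every $t$, conditions (1), (2), (3) are equivalent.*
- *(c) For every cell $\tau$, the complex of faces of $\tau$ satisfies (2) with $t=\dim\tau$.*

*Proof.* (a)⇒(b). Subcomplexes inherit (a), so it suffices to redo Step 4 for $\Gamma$. Let $\sigma_1,\dots,\sigma_m$ be the minimal cells containing $A$, where $m\geq0$. A cell containing $A$ contains exactly one of them: if it contained two, their intersection would be a smaller cell containing $A$. Hence, as chain complexes,
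$$C(A,\emptyset)=C^{\sigma_1}\oplus\dots\oplus C^{\sigma_m}.\tag{D}$$
Every cell $\sigma$ occurs among the $\sigma_i$ for $A=V\cap\sigma$, by Step 4 applied to the complex of faces of $\sigma$. So $(*)$ is again equivalent to (1).

(b)⇒(c). An $n$-dimensional ball satisfies (1) with $t=n$.

(c)⇒(a). We show by induction on $n=\dim\tau$ that any two faces $\rho,\rho'$ of a cell $\tau$ intersect in a cell. We may assume that $n\ge1$ and that both faces are proper. Let $A$ be their set of common vertices, and let $\sigma_1,\dots,\sigma_m$ be the minimal cells of $\partial\tau$ containing $A$. Then $m\geq1$.

By induction, $\partial\tau$ has the local intersection property. Since it is an $(n-1)$-sphere, (D) and Step 3 show that $H_{n-1}(A,\emptyset)$, computed in $\partial\tau$, has dimension $m$. Adding the single cell $\tau$ lowers this dimension by at most one. By (c) and Step 1, the resulting dimension is zero. Hence $m=1$, and so $\sigma_1\subseteq\rho\cap\rho'$.

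On the other hand, $\rho\cap\rho'$ is a union of cells whose vertices lie in $A\subseteq\sigma_1$. By Step 4 applied to the complex of faces of $\rho$, each of these cells lies in $\sigma_1$. Thus $\rho\cap\rho'=\sigma_1$. ∎

## 4. Higher Cohen–Macaulay connectivity

Let $d=\dim\Gamma$ and $l\ge1$. The complex is *$l$-CM* if $\Gamma_{-Q}$ is CM of dimension $d$ for every $Q\subseteq V$ with $|Q|<l$.

For a maximal cell $\sigma$, the complex $C^\sigma$ is a single copy of $k$ in degree $\dim\sigma$. So (1) forces all maximal cells to have dimension at least $t$. Consequently, a subcomplex of $\Gamma$ is CM of dimension $d$ exactly when it satisfies (1) with $t=d$.

The next statement contains both Fløystad's generalization of Balinski's theorem [2, Corollary 2.5] and Yanagawa's analogue for simplicial posets [11, Theorem 4.5]. Both were originally proved using syzygy modules.

**Corollary 3.** *Let $\Gamma$ have the local intersection property. Then $\Gamma$ is $l$-CM if and only if*
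$$\tilde H_p(\Gamma_{-R})=0\quad\text{whenever }p<d\text{ and }p+|R|<d+l-1.$$
*In that case, its $(d-j)$-skeleton is $(l+j)$-CM for $0\le j\le d$.*

*Proof.* By Theorem 2, applied to each $\Gamma_{-Q}$ with $t=d$, the complex is $l$-CM if and only if $\tilde H_p(\Gamma_{-(Q\cup T)})=0$ for all disjoint $Q,T\subseteq V$ with $|Q|\le l-1$ and $|T|\le d-1-p$. A set $R$ splits in this way exactly when $p<d$ and $p+|R|<d+l-1$.

Passing to the $(d-j)$-skeleton does not change $\tilde H_p(\Gamma_{-R})$ for $p<d-j$. Since $(d-j)+(l+j)=d+l$, the second assertion follows from the first. ∎

The topological invariance in the last corollary is due to Walker [10] for simplicial complexes and to Fløystad [2, Theorem 2.6] for cell complexes.

**Corollary 4.** *Let $\Gamma$ have the intersection property. Then $\Gamma$ is 2-CM if and only if it is CM and $\tilde H_d(X)\to H_d(X,X\setminus x)$ is onto for every $x\in X$. In particular, being 2-CM depends only on $X$.*

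*Proof.* We may assume that $\Gamma$ is CM. By criterion $(*)$ for each $\Gamma_{-\{v\}}$, it is 2-CM if and only if $H_p(A,\{v\})=0$ for all $A$, all $v$ and all $p<d$.

By (E) and $(*)$ for $\Gamma$, these groups vanish for $p<d-1$, while $H_{d-1}(A,\{v\})$ is the cokernel of
$$H_d(A,\emptyset)\to H_d(A+v,\emptyset).$$
All these maps are onto if and only if all the composites $H_d(\emptyset,\emptyset)\to H_d(A,\emptyset)$ are onto. Apart from the trivial cases $A=\emptyset$ and $C(A,\emptyset)=0$, Steps 3 and 4 identify these composites with the maps $\tilde H_d(X)\to H_d(X,X\setminus x)$. ∎
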